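# A short proof of the scaling limit for parasites with balancing selection and reinfection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pokalyuk and Wakolbinger proved that a hierarchical Moran model of parasites in hosts converges to a three-state jump process, with propagation of chaos when the number of hosts grows. We give a short proof under weaker assumptions. The hitting probabilities of the within-host chain intertwine the microscopic and limiting generators up to a uniformly small error, so individual reinfections need not be followed. The same test functions give their theorem on maintenance of diversity, under the weaker reinfection condition that they left open.

## 1. Model and results

### The model

Fix $\eta\in(0,1)$. Each of $M$ hosts carries $N$ parasites of types $A$ and $B$. Let $X_i(t)\in E=\{0,\frac1N,\dots,1\}$ be the frequency of type $A$ in host $i$, and let $\bar X=M^{-1}\sum_iX_i$. The parameters are the selection strength $s=s_N$, the reproduction rate $g=g_N$ and the reinfection rate $r_N$.

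Put $\nabla_\pm f(x)=f(x\pm\frac1N)-f(x)$, with value $0$ if the step leaves $E$. For $m\in[0,1]$ define

$$Gf(x)=gNx(1-x)\big[(1+s(\eta-x))\nabla_+f(x)+(1-s(\eta-x))\nabla_-f(x)\big],$$

$$L_mf(x)=Gf(x)+r_N\big[m(1-x)\nabla_+f(x)+(1-m)x\nabla_-f(x)\big]+\big[mf(1)+(1-m)f(0)-f(x)\big].$$

The three terms of $L_m$ describe reproduction, reinfection and host replacement. The generator $\mathcal L$ of $X$ is the sum of the operators $L_m$ acting on the individual coordinates, evaluated at $m=\bar x$. The replacement times of each host, including those that leave its state unchanged, form a Poisson process of rate $1$.

### The limits

Let $S=\{0,\eta,1\}$, $r>0$, $\beta_0=2r\eta$ and $\beta_1=2r(1-\eta)$. Let $Q_m$ be the generator on $S$ with the following jumps:

- from any state, to $1$ at rate $m$ and to $0$ at rate $1-m$;
- from $0$ to $\eta$ at rate $\beta_0m$;
- from $1$ to $\eta$ at rate $\beta_1(1-m)$.

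Let $Y$ be the chain on $S^M$ in which each coordinate jumps according to $Q_{\bar Y}$.

For a probability row vector $v=(v^0,v^\eta,v^1)$, write $\langle v\rangle=\eta v^\eta+v^1$. The dynamical system of [PW] is

$$\dot v=vQ_{\langle v\rangle}.\tag{1}$$

Given a solution $(v_t)$, let $V$ be the chain with initial law $v_0$ and generator $Q_{\langle v_t\rangle}$ at time $t$.

### Previous results

Pokalyuk and Wakolbinger [PW] assume, for some $b\in(0,1)$ and $\epsilon>0$, that

$$s=N^{-b},\qquad r_Ns\to r,\qquad N^{3b+\epsilon}=o(g),\qquad g=O\big(\exp N^{1-b(1+\epsilon)}\big).\tag{A}$$

Their main result is a scaling limit in Skorokhod's $M_1$ topology. For fixed $M$, the process $X$ converges to $Y$ (their Theorem 1). For $M=M_N\to\infty$, finitely many hosts converge to independent copies of $V$ (their Theorem 2).

Their Theorem 3 assumes in addition that $r>\max\{\frac{\eta}{2(1-\eta)^2},\frac{1-\eta}{2\eta^2}\}$. It bounds the time that mutation needs to create diversity, and shows that diversity lasts for time $\exp(M^{1-\gamma})$, for every $\gamma>0$. The work is surveyed in [BW]. I know of no other proof of these results.

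The proof of the scaling limit in [PW] follows individual reinfections. It estimates their success probability by random-walk couplings, the duration of successful ones in several phases, and the duration of failed ones by conditioned branching processes. It then bounds the exit time from equilibrium, shows that excursions do not overlap, and couples $X$ to an auxiliary process. The mean-field limit also uses ancestral trees.

### Results

We assume only

$$s\to0,\qquad r_Ns\to r,\qquad \frac{gs}{\log N}\to\infty,\qquad \frac{\log(gN)}{Ns}\to0.\tag{H}$$

Condition (A) implies (H). For $s=N^{-b}$, the lower bound on $g$ drops from $N^{3b+\epsilon}$ to $N^b\log N$. Under (H),

$$\sigma:=Ns\to\infty,\qquad e_N:=\sigma^{-1/2}+\frac{\log N}{gs}\to0 .$$

Run the chain with generator $G$ from $x$ until it hits $0$, hits $1$, or comes within distance less than $1/N$ of $\eta$. Denote the probabilities of these three outcomes by $\Lambda(x,0)$, $\Lambda(x,1)$ and $\Lambda(x,\eta)$. Their asymptotics are given in (3) below. Put

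$$p(t)=\frac1M\sum_{i=1}^M\Lambda(X_i(t),\cdot).$$

**Theorem A (scaling limit).** *Assume* (H) *and let $0<\underline t<\overline t<\infty$. The following convergences hold in distribution on $[\underline t,\overline t]$, in the strong $M_1$ topology.*

*(a) Let $M$ be fixed, and suppose that $\mathbb E\prod_i\Lambda(X_i(0),y_i)\to\mathbb P(Y(0)=y)$ for all $y\in S^M$. Then $X\Rightarrow Y$.*

*(b) Let $M=M_N\to\infty$. Suppose that the initial states are exchangeable and that $p(0)$ converges in probability to a constant $v_0$. Then, for every $k$, $(X_1,\dots,X_k)$ converges to $k$ independent copies of $V$. The empirical distribution of the $M$ paths converges to the law of $V$.*

The whole proof is in Sections 2 and 3. It uses three elementary estimates for one host and treats (a) and (b) together. It needs no branching approximation, transition-time estimate, coupling or genealogy.

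For the second theorem, let each parasite also change type at rate $\theta/(NM)$, where $\theta=\theta_N$. Call the population *monomorphic* if $\bar X\in\{0,1\}$. Call the vectors $(1,0,0)$ and $(0,0,1)$ *pure*.

**Theorem B (maintenance of diversity).** *Assume* (H), *$M\to\infty$, $0\le\theta=o(r_N)$ and*

$$r>\max\Big\{\frac{2\eta-1}{2\eta(1-\eta)^2},\ \frac{1-2\eta}{2\eta^2(1-\eta)}\Big\}.\tag{2}$$

*Then all solutions of* (1) *with a non-pure initial value converge to the same non-pure equilibrium $\mathbf u$. Moreover:*

*(i) Let $\theta>0$ and start from a monomorphic state. Let $U=(\eta-d_N,\eta+d_N)$, where $d_N\to0$ and $e_N/d_N\to0$. Let $\tau_\delta$ be the first time that the fractions of hosts in $\{0\}$, $U$ and $\{1\}$ differ from the components of $\mathbf u$ by less than $\delta$. For every $\delta>0$ and every $\lambda_N\to\infty$,*

$$\mathbb P\Big(\tau_\delta\le\lambda_N\big(\tfrac1{\theta s}+\log M\big)\Big)\to1 .$$

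*(ii) There is $c>0$ such that, if $\bar X(0)$ is bounded away from $0$ and $1$, the probability of becoming monomorphic by time $e^{cM}$ tends to $0$.*

Whether condition (2) suffices was left open in [PW], in the remark after their Theorem 3.

The printed statements in [PW] need two small corrections. One concerns the initial conditions, and the other the time bound in Theorem 3(i). Section 5 shows that Theorems A and B recover all three theorems in every case in which the printed statements are true.

### Credit and conventions

Using test functions that are harmonic for a fast motion is a classical idea [Ku, Ka]; see [AP] for a recent formulation. Related martingale methods are used in metastability [BL, LMS]. None of these results is used here. The observation that near-monotonicity underlies $M_1$ convergence is already in [PW].

Throughout, $N$ is large. Positive constants $c,C$ may depend on $\eta$, $r$, a fixed time horizon $T$ and a fixed test function. Error terms $o(1)$ in estimates of functions and generators are uniform in the state, in $m$ and in $M$. We write $f\asymp h$ for $ch\le f\le Ch$.

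## 2. Three estimates for one host

Write $h_0=\Lambda(\cdot,0)$, $h_1=\Lambda(\cdot,1)$ and $\Lambda f(x)=\sum_{y\in S}\Lambda(x,y)f(y)$. Exchanging the two types turns each statement about $h_0$ into one about $h_1$.

**Lemma 1 (intertwining).** *Uniformly on $E$,*

$$h_0(x)=e^{-2\eta\sigma x}+o(1),\qquad \nabla_+h_0(x)=-2\eta s\big(e^{-2\eta\sigma x}+o(1)\big).\tag{3}$$

*For every $f:S\to\mathbb R$,*

$$L_m\Lambda f=\Lambda Q_mf+o(1).\tag{4}$$

*Proof.* Let $K=\lfloor\eta N\rfloor$. The hitting formula for birth–death chains gives

$$h_0(k/N)=\frac{\sum_{j\ge k}w_j}{\sum_{j\ge0}w_j},\qquad w_j=\mathbf 1_{\{j<K\}}\prod_{i=1}^j\frac{1-s(\eta-i/N)}{1+s(\eta-i/N)}.$$

For small $y\ge0$, the quantity $\log\frac{1-y}{1+y}$ is at most $-2y$ and equals $-2y+O(y^3)$. Hence $w_j\le e^{-\eta sj}$ for all $j$, and $w_j=e^{-2\eta sj+o(1)}$ uniformly when $sj$ is bounded. It follows that

$$\sup_j|w_j-e^{-2\eta sj}|+s\sum_j|w_j-e^{-2\eta sj}|\to0.$$

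Summing the geometric series proves (3).

We now compute the three terms of $L_mh_0$. The function $Gh_0$ vanishes except at $K/N$. There $|Gh_0|\le gNw_{K-1}\le CgNe^{-\eta^2\sigma}$, which tends to $0$ by (H). By (3) and $\sup_xxe^{-2\eta\sigma x}\to0$, the reinfection term is $-\beta_0mh_0+o(1)$. The replacement term is $1-m-h_0$. Thus

$$L_mh_0=1-m-(1+\beta_0m)h_0+o(1)=\Lambda Q_m\mathbf 1_{\{0\}}+o(1).$$

By symmetry, (4) also holds for $\mathbf 1_{\{1\}}$. It is trivial for constants, and these functions span $\mathbb R^S$. ∎

The second estimate shows that a host is usually close to the state that $\Lambda$ assigns to it. Put $\kappa=\frac12\min\{\eta,1-\eta\}$ and

$$\rho(x)=\sum_{y\in S}\Lambda(x,y)|x-y|,\qquad \nu(x)=\frac4\kappa+\sigma x(1-x),\qquad \omega(x)=\frac{\sigma x(1-x)}{\nu(x)} .$$

Then $\omega(x)\asymp\min\{1,\sigma x,\sigma(1-x)\}$. The function $\Lambda(\cdot,\eta)$ vanishes at $0$ and $1$ and has increments $O(s)$, so it is at most $C\omega$. Therefore

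$$\rho(x)\le C\omega(x)|x-\eta|+xh_0(x)+(1-x)h_1(x),\tag{5}$$

and the last two terms are $o(1)$ by (3).

**Lemma 2 (occupation).** *There is a function $\psi$ on $E$ with $\psi(0)=0$, $|\nabla_\pm\psi|\le s$, $|\psi|\le C\log N$ and*

$$G\psi(x)\ge gs\,\omega(x)\big(|x-\eta|-C\sigma^{-1/2}\big).\tag{6}$$

*Consequently, uniformly in $i$, $M$ and the initial state,*

$$\mathbb E\int_0^T\omega(X_i)|X_i-\eta|\,dt\le Ce_N,\qquad \mathbb E\int_0^T\rho(X_i)\,dt\to0.\tag{7}$$

*Proof.* Write $z=\eta-x$, and let $\chi(z)$ be $z\sqrt\sigma$ truncated to $[-1,1]$. Define $\psi$ on $[0,1]$ by

$$\psi(0)=0,\qquad \psi'(x)=\sigma\chi(z)/\nu(x).$$

The bounds on $\nabla_\pm\psi$ and $\psi$ follow by integration.

Within distance $1/N$ of $x$ we have $\nu\ge\nu(x)/2$. On that interval, $\psi'$ therefore has Lipschitz constant at most $2\sigma^{3/2}/\nu(x)+4\sigma^2/\nu(x)^2$. Taylor's formula gives

$$G\psi(x)\ge gs\,\omega(x)\big[2z\chi(z)-2\sigma^{-1/2}-4/\nu(x)\big].$$

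Here $z\chi(z)\ge|z|-\sigma^{-1/2}$. If $|z|\ge\kappa$, then $4/\nu(x)\le|z|$. Otherwise $x(1-x)\ge\kappa^2$, so $4/\nu(x)\le C/\sigma$. This proves (6).

Since $|L_m\psi-G\psi|\le C\log N$, Dynkin's formula gives $\mathbb E\int_0^TG\psi(X_i)\,dt\le C\log N$. Together with (6) and (5), this proves (7). ∎

Call the time from one replacement of a host until just before the next a *life*. The first life starts at time $0$. In a life that starts at or below $\eta$, let $\tilde X_i$ be the running maximum of $X_i$ in that life, capped at $\eta$. In a life that starts above $\eta$, use the running minimum, bounded below by $\eta$. Thus $\tilde X_i$ is monotone in each life.

**Lemma 3 (near-monotonicity).** *$\sup_{t\le T}|X_i(t)-\tilde X_i(t)|\to0$ in probability.*

*Proof.* Fix $\varepsilon>0$ and put $D=|X_i-\eta|$. At a state $x\le\eta-\varepsilon$, the rate of a step $+1/N$ is at least $(1+\varepsilon s)gNx(1-x)$. The rate of a step $-1/N$, excluding replacements, is at most

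$$(1-\varepsilon s)gNx(1-x)+r_Nx\le gNx(1-x),$$

because $r_N=o(gsN)$. The symmetric bounds hold for $x\ge\eta+\varepsilon$.

Hence $(1+\varepsilon s)^{ND}$, killed at the next replacement, is a supermartingale while $D\ge\varepsilon$. So, from any stopping time, the probability that $D$ rises by $\varepsilon$ before it falls below $\varepsilon$ or the life ends is at most $(1+\varepsilon s)^{-\varepsilon N}\le e^{-\varepsilon^2\sigma/2}$.

Apply this at time $0$ and at each jump time of $X_i$ in $[0,T]$. The expected number of these times is at most $CgN$. By (H), with probability tending to $1$, no such rise occurs.

On that event, $D(t)\le D(u)+3\varepsilon$ whenever $u\le t\le T$ lie in one life. Indeed, if $D(t)\ge\varepsilon$, the final stretch of $[u,t]$ on which $D\ge\varepsilon$ begins at a value at most $\max\{D(u),\varepsilon+1/N\}$. Finally, $|X_i(t)-\tilde X_i(t)|\le D(t)-\min_uD(u)+1/N$, where $u\le t$ ranges over the current life. ∎

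## 3. Proof of Theorem A

Fix $T>\overline t$. For a real càdlàg path $x$, let $w(x,\delta)$ be the supremum, over $t_1<t_2<t_3\le t_1+\delta$, of the distance from $x(t_2)$ to the segment joining $x(t_1)$ and $x(t_3)$. We use two standard facts [W, Sections 12.5, 12.6 and 12.12].

- **(F1)** A sequence of $[0,1]$-valued càdlàg processes on $[-1,T+1]$, constant on $[-1,0]$ and on $[T,T+1]$, is $M_1$-tight if $\lim_{\delta\to0}\limsup_N\mathbb E\,w(\cdot,\delta)=0$.
- **(F2)** $M_1$ convergence implies convergence at continuity points of the limit. It also implies $M_1$ convergence on any subinterval whose endpoints are continuity points. Coordinatewise $M_1$ convergence implies strong $M_1$ convergence if no two limit coordinates jump simultaneously.

### Step 1. The law of large numbers in case (b)

By (4), the Dynkin martingales of $\Lambda(X_i(t),y)$ are bounded on $[0,T]$, uniformly in $N$. For different $i$ they have no common jumps, so they are orthogonal. Their average therefore has second moment $O(1/M)$. Thus

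$$p(t)=p(0)+\int_0^tp(u)Q_{\bar X(u)}\,du+o(1)\quad\text{in }L^1,\text{ uniformly for }t\le T.$$

Also $|\bar X-\langle p\rangle|\le M^{-1}\sum_i\rho(X_i)$. By (7) and Gronwall's inequality,

$$\sup_{t\le T}\mathbb E|p(t)-v_t|\to0,\qquad \mathbb E\int_0^T|\bar X(t)-\langle v_t\rangle|\,dt\to0 .\tag{8}$$

This step does not use exchangeability.

### Step 2. Tightness

Fix $i$. Extend $X_i$ and $\tilde X=\tilde X_i$ from $[0,T]$ by constants on both sides; a similar device appears in [DIRT]. Let $\tau$ range over the replacement times of host $i$ in $(0,T]$.

With probability at least $1-T\delta$, no two of these times are within $\delta$ of each other. On that event, monotonicity in each life gives

$$w(\tilde X,\delta)\le\sum_\tau|\tilde X(\tau-)-\tilde X(\tau-\delta)|+\sum_\tau|\tilde X(\tau+\delta)-\tilde X(\tau)|.$$

Replacements have rate $1$, so the first sum has mean $\mathbb E\int_0^T|\tilde X(t)-\tilde X(t-\delta)|\,dt$. This is at most $\delta$ times the expected total variation of $\tilde X$, hence at most $\delta(1+2T)$.

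For the second sum, suppose that $X_i(\tau)=0$; the case $X_i(\tau)=1$ is symmetric. Fix $\varepsilon>0$. We have $h_0(0)=1$, $h_0\le\frac12$ on $[\varepsilon,1]$, and $|L_mh_0|\le C$. By optional stopping, $X_i$ reaches $[\varepsilon,1]$ during $[\tau,\tau+\delta]$ with conditional probability at most $C\delta$. So the second sum has mean at most $T(\varepsilon+C\delta)$.

Since $\varepsilon$ is arbitrary, Lemma 3 gives $\limsup_N\mathbb E\,w(X_i,\delta)\le C\delta$. By (F1), $X_i$ is tight.

### Step 3. Identification of the limit

Take $k=M$ in case (a), and any fixed $k$ in case (b). Write $\mathbf X=(X_1,\dots,X_k)$. For $f:S^k\to\mathbb R$, put

$$\Lambda f(x)=\sum_{y\in S^k}f(y)\prod_{i\le k}\Lambda(x_i,y_i),$$

and let $Q_m$ act as the sum over the $k$ coordinates. Applying (4) in each coordinate shows that

$$\Lambda f(\mathbf X(t))-\int_0^t\Lambda Q_{\bar X(u)}f(\mathbf X(u))\,du\tag{9}$$

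differs from a martingale by $o(1)$, uniformly on $[0,T]$. If we extend $f$ to a Lipschitz function on $[0,1]^k$, then

$$|\Lambda f(x)-f(x)|\le C\sum_{i\le k}\rho(x_i).\tag{10}$$

The same applies to $Q_0f$ and $Q_1f$, and hence to $Q_mf=(1-m)Q_0f+mQ_1f$.

By Step 2, every subsequence has a further subsequence along which $\mathbf X\Rightarrow Z$ in the product of the $M_1$ topologies. Put $m(t)=\bar Z(t)$ in case (a), and $m(t)=\langle v_t\rangle$ in case (b). By (7), (8) and (F2), we may pass to a further subsequence such that, on a set of times of full measure in $(0,T)$:

- $\mathbb E\rho(X_i(t))\to0$ for $i\le k$;
- the finite-dimensional distributions of $(\mathbf X,\bar X)$ converge to those of $(Z,m)$.

Call these times good. Since $\operatorname{dist}(x,S)\le\rho(x)$, we have $Z(t)\in S^k$ at good times. By right-continuity, this holds on all of $[0,T)$.

Multiply an increment of (9) between good times by a bounded continuous function of the values of $\mathbf X$ at finitely many earlier good times. Take expectations and pass to the limit, using (10) and dominated convergence. Right-continuity extends the resulting identity to all times in $[0,T)$. It says that

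$$f(Z(t))-\int_0^tQ_{m(u)}f(Z(u))\,du$$

is a martingale.

By (4), we also have $|\mathbb E\Lambda f(\mathbf X(t))-\mathbb E\Lambda f(\mathbf X(0))|\le Ct$. Letting $N\to\infty$, and then $t\downarrow0$ through good times, gives

$$\mathbb Ef(Z(0))=\lim_N\mathbb E\Lambda f(\mathbf X(0)).$$

In case (a), $Z(0)$ therefore has the law of $Y(0)$. In case (b), exchangeability gives

$$\mathbb E\prod_{i\le k}\Lambda(X_i(0),y_i)=\mathbb E\prod_{i\le k}p^{y_i}(0)+O(k^2/M),$$

so $Z(0)$ has law $v_0^{\otimes k}$.

The martingale problem of a finite-state chain with bounded, possibly time-dependent, rates has a unique solution. Thus $Z$ is distributed as $Y$ in case (a), and as $k$ independent copies of $V$ in case (b). Almost surely it has no simultaneous jumps and no jump at $\underline t$ or $\overline t$. So (F2) gives the stated convergence.

Finally, in case (b), let $\Theta$ be a bounded continuous function of the path. Exchangeability and the case $k=2$ show that $M^{-1}\sum_i\Theta(X_i)\to\mathbb E\Theta(V)$ in $L^2$. This proves convergence of the empirical distribution. ∎

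## 4. Proof of Theorem B

Mutation replaces $L_m$ by

$$L_m^\theta=L_m+\frac\theta MJ,\qquad Jf=(1-x)\nabla_+f+x\nabla_-f.$$

The functions $h_0$, $h_1$ and $\psi$ have increments $O(s)$, and $\theta s\to0$. Hence (4), (7) and (8) remain valid.

### The differential equation

Condition (2) implies $1/\eta-\beta_0<1/(1-\eta)$. Choose $\ell$ with

$$\max\{1,\ 1/\eta-\beta_0\}<\ell<1/(1-\eta),$$

and put $\xi(0)=0$, $\xi(\eta)=1$, $\xi(1)=\ell$. For a probability vector $v$, we have $v\xi=v^\eta+\ell v^1$ and

$$vQ_{\langle v\rangle}\xi=v^\eta\big(\eta(\ell+\beta_0)-1\big)+v^1\big(\beta_0-\beta_1(\ell-1)\big)+O\big((v\xi)^2\big).$$

Both coefficients are positive. So there is $\delta_0\in(0,\frac12)$ such that

$$vQ_{\langle v\rangle}\xi\ge c\,v\xi\qquad\text{whenever }v\xi\le2\delta_0.\tag{11}$$

Consider a solution of (1) with a non-pure initial value. Let $m_-$ and $m_+$ be the lower and upper limits of $m=\langle v_t\rangle$. By (11) and its symmetric counterpart, $0<m_-\le m_+<1$. Equation (1) reads

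$$\dot v^0=(1+\beta_0m)\big(a_0(m)-v^0\big),\qquad \dot v^1=(1+\beta_1(1-m))\big(a_1(m)-v^1\big),$$

where $a_0(m)=\frac{1-m}{1+\beta_0m}$ is decreasing and $a_1(m)=\frac m{1+\beta_1(1-m)}$ is increasing. Thus, for $j=0,1$, all limit points of $v^j_t$ lie between $a_j(m_-)$ and $a_j(m_+)$.

Now $m=\eta(1-v^0)+(1-\eta)v^1$, while

$$\eta(1-a_0(m))+(1-\eta)a_1(m)=m+m(1-m)R(m),\qquad R(m)=\frac{\eta\beta_0}{1+\beta_0m}-\frac{(1-\eta)\beta_1}{1+\beta_1(1-m)}.$$

Taking lower and upper limits gives $R(m_-)\le0\le R(m_+)$. Since $R$ is strictly decreasing, $m_-$ and $m_+$ both equal its unique zero $m_*$. So $v_t$ converges to the equilibrium $\mathbf u$ with $u^0=a_0(m_*)$ and $u^1=a_1(m_*)$. All three components of $\mathbf u$ are positive.

### A drift inequality

We transfer (11) to the particle system. For a large constant $\Gamma$, put

$$f=\Lambda\xi+\frac\Gamma{gs}\psi,\qquad F(x)=\sum_if(x_i),\qquad \Phi_\varepsilon(x)=\prod_i\big(1-\varepsilon f(x_i)\big).$$

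Let $q(x)=\min\{1,\sigma x\}\ge x$. By (3) and the monotonicity of $h_0$, we have $\Lambda\xi\asymp1-h_0\asymp q$. Lemma 2 gives $|\psi|\le Cq\log N$. Therefore

$$f=(1+o(1))\Lambda\xi\asymp q.$$

In particular, $e^{-2\varepsilon F}\le\Phi_\varepsilon\le e^{-\varepsilon F}$ for small $\varepsilon>0$.

**Lemma 4.** *There are $\Gamma$ and $\varepsilon_0>0$ such that, for $0<\varepsilon\le\varepsilon_0$,*

$$\mathcal L\Phi_\varepsilon\le-c\varepsilon(F+\theta s)\Phi_\varepsilon\ \text{ on }\{F\le\delta_0M\},\qquad \mathcal L\Phi_\varepsilon\le CM\Phi_\varepsilon\ \text{ everywhere}.$$

*Proof.* We need errors that are small relative to $q$. A function that is both $O(x)$ and $o(1)$ is $o(1)q(x)$, since $x=q(x)/\sigma$ wherever $q(x)<1$. So (5) becomes

$$\rho\le C\omega|x-\eta|+o(1)q.\tag{12}$$

The error $L_m\Lambda\xi-\Lambda Q_m\xi$ is $o(1)$ and is affine in $m$. For $m=0$ and $x<\eta/2$, it equals $r_Nx\nabla_-\Lambda\xi=O(x)$. Hence, for all $m$ and $x$, it is $o(1)(q+m)$.

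Next, $|L_m\psi-G\psi|\le C(q+m)\log N$. Also $Jf\ge cs-Csq$, because $|\nabla_\pm f|\le Cs$ everywhere and $\nabla_+f\ge cs$ when $\sigma x\le1$. Combining these bounds with (6) and $\omega\le Cq$ gives

$$L^\theta_mf\ge\Lambda Q_m\xi+\Gamma\omega|x-\eta|+\frac{c\theta s}M-o(1)(q+m).\tag{13}$$

Put $b_i=L^\theta_{\bar x}f(x_i)$, and note that $\sum_i(q(x_i)+\bar x)\le CF$. Since $Q_m\xi(0)\ge0$, we have $\Lambda Q_m\xi\ge-Cq$. By (13), the negative parts of the $b_i$ sum to at most $CF$.

With $p=M^{-1}\sum_i\Lambda(x_i,\cdot)$, we also have

$$\sum_i\Lambda Q_{\bar x}\xi(x_i)\ge MpQ_{\langle p\rangle}\xi-C\sum_i\rho(x_i),\qquad Mp\xi=(1+o(1))F .$$

By (12), we can choose $\Gamma$ so that the terms $\Gamma\omega|x_i-\eta|$ in (13) absorb $C\sum_i\rho(x_i)$, up to $o(1)F$. Then (11) gives $\sum_ib_i\ge c(F+\theta s)$ on $\{F\le\delta_0M\}$. Finally,

$$\mathcal L\Phi_\varepsilon=-\varepsilon\Phi_\varepsilon\sum_i\frac{b_i}{1-\varepsilon f(x_i)}\le-\varepsilon\Phi_\varepsilon\Big(\sum_ib_i-C\varepsilon F\Big).$$

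Both claims follow if $\varepsilon_0$ is small. ∎

### Proof of (ii)

By Lemma 4, $\mathcal L\Phi_{\varepsilon_0}\le CMe^{-\varepsilon_0\delta_0M}$ everywhere. When type $A$ is absent, $\Phi_{\varepsilon_0}=1$. Since $F\ge cM\bar X$, optional stopping gives

$$\mathbb P(\text{type }A\text{ is lost by time }t)\le \mathbb E\,e^{-cM\bar X(0)}+CtMe^{-\varepsilon_0\delta_0M}.$$

Take $t=e^{\varepsilon_0\delta_0M/2}$. The argument for type $B$ is symmetric. ∎

### Proof of (i)

By symmetry, assume that type $A$ is initially absent. Let $T_1$ be the first time that $F>\delta_0M$, and put

$$\Psi=\int_0^{\varepsilon_0}(1-\Phi_\varepsilon)\frac{d\varepsilon}\varepsilon+\frac{1-\Phi_{\varepsilon_0}}{\theta s}.$$

Since $1-\Phi_\varepsilon\le\min\{1,C\varepsilon M\}$, we have $0\le\Psi\le C\log M+1/(\theta s)$. On $\{F\le\delta_0M\}$, Lemma 4 gives

$$\mathcal L\Psi\ge c\int_0^{\varepsilon_0}Fe^{-2\varepsilon F}d\varepsilon+c\varepsilon_0e^{-2\varepsilon_0F}\ge c\min\{\tfrac12,\varepsilon_0\}.$$

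Hence

$$\mathbb ET_1\le C\big(\log M+1/(\theta s)\big).\tag{14}$$

To handle the exact sets $\{0\}$, $U$ and $\{1\}$, we need one more occupation bound. Let $n=\lfloor1/(4s)\rfloor$, and define $\varphi$ by

$$\varphi(0)=0,\qquad \nabla_+\varphi(k/N)=\sum_{k<j\le n}\frac1j .$$

Then $0\le\varphi\le n$ and $|L_m^\theta\varphi-G\varphi|\le C(\log N)/s$. For $1\le k\le n$,

$$G\varphi(k/N)\le gk\Big(1-\frac kN\Big)\Big(-\frac1k+\frac{2sn}k\Big)\le-\frac g3,\tag{15}$$

and $G\varphi=0$ elsewhere. By Dynkin's formula, a host spends expected time at most $Ce_N$ in $(0,n/N]$ during $[0,T]$. The same holds near $1$. At all other interior states $\omega\ge c$, so (7) gives

$$\mathbb E\int_0^T\mathbf 1\{X_i\notin\{0,1\}\cup U\}\,dt\le Ce_N/d_N\to0 .$$

Let $\hat p(t)$ be the vector of fractions of hosts in $\{0\}$, $U$ and $\{1\}$. Since $\Lambda(\cdot,\eta)\to1$ uniformly on $U$, it follows that $\mathbb E\int_0^T|\hat p-p|\,dt\to0$.

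Now restart the process from any sequence of states that can occur at $T_1$. For these states, $p(0)\xi\to\delta_0$. So every subsequence has a further one along which $p(0)$ converges to a non-pure $v_0$. Choose $t$ such that the corresponding solution is within $\delta/2$ of $\mathbf u$ on $[t,t+1]$. By (8), $\mathbb E\int_t^{t+1}|\hat p-v|\,du\to0$, and hence $\mathbb P(\tau_\delta\le t+1)\to1$.

The sequence of states was arbitrary. Thus $\mathbb P(\tau_\delta>\lambda_N/2)\to0$ uniformly over them. The strong Markov property, (14) and Markov's inequality complete the proof. ∎

## 5. Recovering the statements of [PW]

In this section we assume (A).

### Theorems 1 and 2

In [PW], the initial laws (or empirical measures) converge weakly to a limit whose coordinates lie in $\{0\}\cup[\alpha,1-\alpha]\cup\{1\}$. The middle interval is then relabelled $\eta$. Their proof treats the mass at $0$ and $1$ as coming from hosts that carry a single type.

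Some such assumption is needed. With $\zeta_i=\min\{X_i(0),1-X_i(0)\}$, the exact requirement is

$$\sigma\zeta_i\,\mathbf 1\{\zeta_i<\alpha/2\}\to0\quad\text{in probability, for each }i.\tag{16}$$

Suppose that (16) holds. By (3), $\Lambda(X_i(0),\cdot)$ concentrates on the label assigned in [PW]. So Theorem A applies with their initial laws and gives their conclusions.

Conversely, suppose that their conclusion holds, and let $Z_i$ be the limit of $X_i$. By (7) and (10),

$$\int_0^t\mathbb E\Lambda(X_i(u),\eta)\,du\to\int_0^t\mathbb P(Z_i(u)=\eta)\,du .$$

By (4), the integrand on the left is Lipschitz in $u$, uniformly in $N$. Dividing by $t$ and letting $t\downarrow0$ shows that $\mathbb E\Lambda(X_i(0),\eta)$ tends to the limiting mass of $[\alpha,1-\alpha]$. By (3), this forces (16). For example, an initial frequency of order $\sigma^{-1/2}$ tends to $0$, yet that host starts in state $\eta$ in the limit.

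### Theorem 3

Their condition on $r$ implies (2), because $\eta^2\ge2\eta-1$ and $(1-\eta)^2\ge1-2\eta$. Their neighbourhood of $\eta$ has $d_N=s^a$, where $0<a<\frac{1-b}{2b}$ and $N^{b\max\{3,2+a\}+\epsilon}=o(g)$. These conditions give $e_N/d_N\to0$.

Their initial condition in part (ii) keeps $\bar X(0)$ away from $0$ and $1$. Theorem B(ii) therefore implies that part, and improves $\exp(M^{1-\gamma})$ to $e^{cM}$.

Their part (i) asserts that, for a constant $c_1$ and every $\delta>0$,

$$\mathbb P\Big(\tau_\delta<\frac1{c_1\theta s}+M^\gamma\Big)\to1.\tag{17}$$

If $\theta sM^\gamma\to\infty$, this follows from Theorem B(i) with $\lambda_N$ growing slowly enough. In all other cases (17) is false, as we now check.

After a mutation in the all-$B$ population, run the $G$-chain from $1/N$ until it leaves $(0,n/N]$. Optional stopping for $1-h_0$ shows that it exits upwards with probability $O(s)$. By (15), its mean exit time is at most $3\varphi(1/N)/g\le C(\log N)/g$.

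Meanwhile, all other events that change the state have total rate at most $\theta+2r_N+2=O(1/s)$. They interfere with probability $O(\log N/(gs))$, which is $o(s)$ under (A). So, with probability $1-O(s)$, the mutation dies out without affecting a second host.

Mutations arrive at rate $\theta$. For small $\delta$, it follows that $\mathbb P(\tau_\delta>t)\ge e^{-C\theta st}$. This contradicts (17) whenever $\theta sM^\gamma$ is bounded along a subsequence. In that regime a diverging factor, such as $\lambda_N$ in Theorem B(i), is necessary.

## References

[AP] S. A. Adeosun and P. Pfaffelhuber, *Markov processes forced on a subspace by a large drift, with applications to population genetics*, arXiv:2602.16342.

[BL] J. Beltrán and C. Landim, *A martingale approach to metastability*, arXiv:1305.5987.

[BW] E. Baake and A. Wakolbinger, *Microbial populations under selection*, arXiv:2004.01011.

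[DIRT] F. Delarue, J. Inglis, S. Rubenthaler and E. Tanré, *Particle systems with a singular mean-field self-excitation. Application to neuronal networks*, Stochastic Process. Appl. 125 (2015).

[Ka] G. S. Katzenberger, *Solutions of a stochastic differential equation forced onto a manifold by a large drift*, Ann. Probab. 19 (1991).

[Ku] T. G. Kurtz, *A limit theorem for perturbed operator semigroups with applications to random evolutions*, J. Funct. Anal. 12 (1973).

[LMS] C. Landim, D. Marcondes and I. Seo, *A resolvent approach to metastability*, arXiv:2102.00998.

[PW] C. Pokalyuk and A. Wakolbinger, *Maintenance of diversity in a parasite population capable of persistence and reinfection*, arXiv:1802.02429. Published as *Maintenance of diversity in a hierarchical host–parasite model with balancing selection and reinfection*, Stochastic Process. Appl. 130 (2020). Statements and numbering above refer to the arXiv text.

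[W] W. Whitt, *Stochastic-Process Limits*, Springer, 2002.
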